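# A short proof of the accuracy guarantees for $\ell_1$ recovery of block-sparse signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juditsky, Kılınç Karzan, Nemirovski and Polyak bounded the errors of regular and penalized block-$\ell_1$ recovery under the conditions $\mathbf Q_{s,q}$. We prove their three theorems by one short argument. It follows a single quantity: the residual of the error plus the scaled $\ell_1$ mass of its small blocks. Optimality bounds this quantity from above, and the conditions show that it controls the error. The resulting $L_p$ bounds are smaller than the original ones by a factor $2^{1/p}$. An example shows that, for the penalized recovery in its basic setting, the new constant is best possible.

## 1. Introduction

### The problem

Let $A$ and $B$ be known matrices. We wish to recover the block vector $Bx$ from an observation

$$y=Ax+u+\xi, \tag{1.1}$$

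where $u$ is a bounded nuisance and $\xi$ is random noise. Write $L_p(w)$ for the $\ell_p$-norm of the block magnitudes of $w$, and $\upsilon_s(w)$ for the sum of all but the $s$ largest of them.

The main theorems of [1], Theorems 3.1–3.3, concern two routines that minimize $L_1(Bz)$. One constrains the residual $\|H^T(Az-y)\|$, and the other penalizes it with a weight $\lambda\ge 2s$. Suppose that the conditions $\mathbf Q_{s,1}(\varkappa)$ and $\mathbf Q_{s,q}(\kappa)$ of Section 2 hold with $\varkappa<1/2$ and $\kappa\geq\varkappa$, and that $\|H^T(Ax-y)\|\le\rho$. The theorems state that for $1\le p\le q$,

$$L_p(B[\widehat x-x])\le\frac{4\lambda^{1/p}}{1-2\varkappa}\Big[1+\frac{\kappa\lambda}{2s}-\varkappa\Big]^{\frac{q(p-1)}{p(q-1)}}\Big[\rho+\frac{\upsilon_s(Bx)}{2s}\Big], \tag{1.2}$$

where one sets $\lambda=2s$ for the constrained routine. Our aim is a simpler proof of (1.2) in this full generality.

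### Related Compressed Sensing research

For ordinary sparsity, the conditions and routines come from Juditsky and Nemirovski [3]; see also [4, Chapter 1]. When $\lambda=2s$ and $\kappa=\varkappa$, the penalized bound of [3] has the factor $4s^{1/p}/(1-2\kappa)$ for $q=\infty$ (Proposition 4), and $6s^{1/p}/(1-2\kappa)$ for general $q$ (Proposition 7). The case $p=1$ is treated for general sparsity structures in [5].

Foucart and Rauhut [6, Section 4.3] give a short analysis under the related robust null space property, and Petersen and Jung [7] treat penalized recovery under that property. Their hypotheses and constants differ from those of (1.2).

The established route to (1.2), in [2] and [4], handles the two routines separately. It first bounds the $L_1$ error. It then bounds the residual, the $s$ largest blocks of the error and the remaining blocks in turn, recombines the pieces and interpolates. (This outline is from memory, and nothing below depends on it.)

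### Contributions of this paper

Put $d=B(\widehat x-x)$ and $r=\|H^TA(\widehat x-x)\|$. We observe that the residual, the large blocks and the small blocks need no separate estimates. The one quantity

$$E=r+\frac{2}{\lambda}\,\upsilon_s(d)$$

is bounded by optimality, and it also controls the whole $L_q$-norm of $d$. In the basic case $\lambda=2s$, $\kappa=\varkappa$, the argument for both routines reduces to the chain

$$\frac{L_p(d)}{s^{1/p}}\ \le\ E+\kappa\frac{L_1(d)}{s}\ \le\ 2\rho+\frac{\upsilon_s(Bx)}{s}+\Big(\frac12+\kappa\Big)\frac{L_1(d)}{s},\qquad 1\le p\le q. \tag{1.3}$$

At $p=1$ this bounds $L_1(d)$. Substituting that bound on the right gives the result for every $p$. General $\lambda$, $\kappa$ and $\varkappa$ require only a rescaling and Hölder's inequality.

The elementary ingredients are standard. Step 1° of the proof is the cone inequality [6, Lemma 4.15]. We keep the residual and the tail together on one side of it, as is customary for the Lasso [8, Section 6.2]. Bounding a sum of $q$th powers by the largest term and the $\ell_1$ mass is the device behind Stechkin's estimate [6, Proposition 2.3]. What we add is inequality (A.4), which fits the cone inequality exactly and removes the separate estimates.

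Section 2 fixes the setting. Section 3 states the bounds and deduces the theorems of [1], and Section 4 shows that the constant is sharp. All proofs are in the Appendix, and they use no result of [1]. We do not revisit the later sections of [1], on the verification and necessity of the conditions and on matching pursuit.

## 2. Problem statement

### Notation

Let $A\in\mathbb R^{m\times n}$ and $B\in\mathbb R^{N\times n}$. A vector $w\in\mathbb R^N=\mathbb R^{n_1}\times\dots\times\mathbb R^{n_K}$ has blocks $w[1],\dots,w[K]$. The *magnitude* of $w[k]$ is $\|w[k]\|_{(k)}$, where $\|\cdot\|_{(k)}$ is an arbitrary norm on $\mathbb R^{n_k}$. For a set $I$ of indices, $w_I$ agrees with $w$ on the blocks in $I$ and vanishes elsewhere.

Fix a positive integer $s\le K$. Let $L_p(w)$ be the $\ell_p$-norm of the $K$ magnitudes, and $L_{s,p}(w)$ the $\ell_p$-norm of the $s$ largest. Set

$$\upsilon_s(w)=L_1(w)-L_{s,1}(w).$$

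Thus $L_1(w_J)\ge\upsilon_s(w)$ whenever $J$ omits exactly $s$ indices. We use the convention $1/\infty=0$.

### Problem of interest

In (1.1), $u$ belongs to a given set $\mathcal U$. The routines depend on a *contrast matrix* $H\in\mathbb R^{m\times M}$ and a norm $\|\cdot\|$ on $\mathbb R^M$. All our bounds are deterministic and assume only that

$$\|H^T(Ax-y)\|\le\rho. \tag{2.1}$$

In the model (1.1), this holds whenever $\xi$ belongs to

$$\Xi=\{\xi:\ \|H^T(u+\xi)\|\le\rho\ \text{ for all }u\in\mathcal U\}.$$

### Condition $\mathbf Q_{s,q}(\kappa)$

Let $q\in[1,\infty]$ and $\kappa\ge0$. Following [1], the pair $(H,\|\cdot\|)$ satisfies $\mathbf Q_{s,q}(\kappa)$ if

$$s^{-1/q}L_{s,q}(Bz)\le\|H^TAz\|+\frac{\kappa}{s}L_1(Bz)\qquad\text{for all }z\in\mathbb R^n. \tag{2.2}$$

The left side is the $q$th power mean of the $s$ largest magnitudes of $Bz$. Power means are nondecreasing in the exponent, so $\mathbf Q_{s,q}(\kappa)$ implies $\mathbf Q_{s,p}(\kappa)$ for $1\le p\le q$.

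## 3. Accuracy bounds for the recovery routines

In this section $(H,\|\cdot\|)$ satisfies $\mathbf Q_{s,1}(\varkappa)$ with $0\le\varkappa<1/2$, and $\mathbf Q_{s,q}(\kappa)$ with some $\kappa\ge0$. For $1\le p\le q$ put

$$\theta=\frac{1-1/p}{1-1/q},$$

with $\theta=0$ if $q=1$. This is the exponent in (1.2).

### 3.1. Regular $\ell_1$ recovery

The regular recovery with parameter $\rho$ is any

$$\widehat x_{\rm reg}\in\operatorname*{Argmin}_z\big\{L_1(Bz):\ \|H^T(Az-y)\|\le\rho\big\}.$$

**Theorem 3.1.** *If $x$ and $y$ satisfy (2.1), then for $1\le p\le q$,*

$$L_p(B[\widehat x_{\rm reg}-x])\le\frac{4s^{1/p}}{1-2\varkappa}\,[1+\kappa-\varkappa]^{\theta}\Big[\rho+\frac{\upsilon_s(Bx)}{2s}\Big]. \tag{3.1}$$

### 3.2. Penalized $\ell_1$ recovery

The penalized recovery with parameter $\lambda$ is any

$$\widehat x_{\rm pen}\in\operatorname*{Argmin}_z\big\{L_1(Bz)+\lambda\|H^T(Az-y)\|\big\}.$$

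**Theorem 3.2.** *Let $\lambda\ge2s$. If $x$, $y$ and $\rho$ satisfy (2.1), then for $1\le p\le q$,*

$$L_p(B[\widehat x_{\rm pen}-x])\le\frac{4(\lambda/2)^{1/p}}{1-2\varkappa}\Big[1+\frac{\kappa\lambda}{2s}-\varkappa\Big]^{\theta}\Big[\rho+\frac{\upsilon_s(Bx)}{\lambda}\Big]. \tag{3.2}$$

#### Discussion

Since $(\lambda/2)^{1/p}\le\lambda^{1/p}$ and $1/\lambda\le1/(2s)$, these bounds imply (1.2). The statements of [1] follow in this way:

- Theorem 3.2 of [1] follows from (3.1) with $y=Ax+u+\xi$ and $\xi\in\Xi$.
- Theorem 3.1 of [1] is the special case $\varkappa=\kappa$, which is allowed because $\mathbf Q_{s,q}(\kappa)$ implies $\mathbf Q_{s,1}(\kappa)$.
- Theorem 3.3(i) of [1] follows from (3.2) with $\rho=\|H^T(Ax-y)\|$.
- Theorem 3.3(ii) of [1] follows from (3.2) with $y=Ax+u+\xi$ and $\xi\in\Xi$.

The assumption $\kappa\ge\varkappa$ made in [1] is not needed.

## 4. Limits of performance

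For $\lambda=2s$ and $\kappa=\varkappa$, the leading factor in (3.2) is $4s^{1/p}/(1-2\kappa)$. Thus the constant obtained in [3] for $q=\infty$ is valid for every $q$ and every block structure. It cannot be lowered.

**Proposition 4.1.** *Let $s$ be a positive integer, $0\le\kappa<1/2$, $\rho>0$ and $C<4$. There exist an instance with scalar blocks and $B=I$ that satisfies $\mathbf Q_{s,\infty}(\kappa)$, an $s$-sparse signal $x$, and an observation $y$ obeying (2.1), with the following property. The penalized recovery with $\lambda=2s$ is unique, and*

$$\|\widehat x_{\rm pen}-x\|_p>\frac{Cs^{1/p}\rho}{1-2\kappa}\qquad\text{for all }p\in[1,\infty].$$

We claim no such optimality for the regular recovery. For ordinary sparsity and $q=\infty$, [3, Proposition 2] gives that routine a smaller constant when $p>1$.

## Appendix: Proofs

### A.1. Proof of Theorems 3.1 and 3.2

For the regular recovery set $\lambda=2s$, so that (3.1) coincides with (3.2). Either recovery $\widehat x$ satisfies

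$$L_1(B\widehat x)+\lambda\|H^T(A\widehat x-y)\|\le L_1(Bx)+\lambda\rho. \tag{A.1}$$

For the penalized recovery, compare the objective at $\widehat x$ and at $x$. For the regular recovery, $x$ is feasible, so the inequality holds term by term. We use nothing else about $\widehat x$.

Let $w=Bx$, $d=B(\widehat x-x)$, $r=\|H^TA(\widehat x-x)\|$ and $\sigma=\lambda/2\ge s$. Put

$$E=r+\frac{\upsilon_s(d)}{\sigma},\qquad t=\frac{L_1(d)}{\sigma},\qquad R=\frac{4}{1-2\varkappa}\Big[\rho+\frac{\upsilon_s(w)}{\lambda}\Big].$$

**1°. Optimality bounds $E$.** Let $I$ index the $s$ largest blocks of $w$, and let $J$ index the others. By the triangle inequality,

$$\begin{aligned}L_1(B\widehat x)&\ge L_1(w_I)-L_1(d_I)+L_1(d_J)-L_1(w_J)\\&\ge L_1(w)-2\upsilon_s(w)-L_1(d)+2\upsilon_s(d).\end{aligned}$$

Also $\|H^T(A\widehat x-y)\|\ge r-\rho$ by (2.1). Substituting both inequalities in (A.1) and dividing by $\lambda$ gives

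$$E\le\Big(\frac12-\varkappa\Big)R+\frac t2. \tag{A.2}$$

**2°. $E$ bounds the error.** By $\mathbf Q_{s,1}(\varkappa)$,

$$L_1(d)=L_{s,1}(d)+\upsilon_s(d)\le sr+\varkappa L_1(d)+\upsilon_s(d).$$

Since $s\le\sigma$, this gives $(1-\varkappa)t\le E$. Together with (A.2) it yields

$$t\le R,\qquad E\le(1-\varkappa)R. \tag{A.3}$$

Next let $\mu=s^{-1/q}L_{s,q}(d)$. This is a mean of the $s$ largest magnitudes of $d$, so every other magnitude is at most $\mu$. For $q<\infty$,

$$L_q(d)^q\le s\mu^q+\mu^{q-1}\upsilon_s(d)\le\sigma\mu^{q-1}\Big(\mu+\frac{\upsilon_s(d)}{\sigma}\Big)\le\sigma\Big(\mu+\frac{\upsilon_s(d)}{\sigma}\Big)^q .$$

For $q=\infty$ we have $L_q(d)=\mu$. In both cases,

$$\sigma^{-1/q}L_q(d)\le\mu+\frac{\upsilon_s(d)}{\sigma}. \tag{A.4}$$

Condition $\mathbf Q_{s,q}(\kappa)$ says that $\mu\le r+\kappa\sigma t/s$. Hence, by (A.3),

$$\sigma^{-1/q}L_q(d)\le E+\frac{\kappa\sigma}{s}\,t\le\gamma R,\qquad\text{where }\gamma=1+\frac{\kappa\lambda}{2s}-\varkappa .$$

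**3°. Intermediate $p$.** Since $1/p=(1-\theta)+\theta/q$, Hölder's inequality gives

$$L_p(d)\le L_1(d)^{1-\theta}L_q(d)^{\theta}\le(\sigma R)^{1-\theta}(\sigma^{1/q}\gamma R)^{\theta}=\sigma^{1/p}\gamma^{\theta}R .$$

This is (3.2). $\square$

### A.2. Proof of Proposition 4.1

Take $n=K=s$, $H=I_{s+1}$ and $\|\cdot\|=\|\cdot\|_\infty$. Let $\mathbf 1\in\mathbb R^s$ be the all-ones vector, and let $\bar z$ denote the average of the entries of $z$. For $0\le\beta<1/2$ define

$$Az=[\,z-\kappa\bar z\mathbf 1;\ \beta\bar z\,]\in\mathbb R^{s+1}.$$

For every $i$,

$$|z_i|\le|z_i-\kappa\bar z|+\kappa|\bar z|\le\|Az\|_\infty+\frac\kappa s\|z\|_1,$$

so $\mathbf Q_{s,\infty}(\kappa)$ holds.

Let $c=2\rho/(1-\kappa-\beta)$, $x=c\mathbf 1$ and $y=Ax+[-\rho\mathbf 1;\rho]$. Then (2.1) holds, and every entry of $y$ equals

$$b:=(1-\kappa)c-\rho=\beta c+\rho>0.$$

The penalized objective equals $2sb$ at $z=0$. For any $z$, the last coordinate of the residual gives

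$$\|z\|_1+2s\|Az-y\|_\infty\ge\|z\|_1+2s(b-\beta\bar z)\ge2sb+(1-2\beta)\|z\|_1 .$$

So $\widehat x_{\rm pen}=0$ is the only minimizer, and

$$\|\widehat x_{\rm pen}-x\|_p=\frac{2s^{1/p}\rho}{1-\kappa-\beta}.$$

As $\beta\uparrow1/2$, the factor $2/(1-\kappa-\beta)$ tends to $4/(1-2\kappa)$. It therefore exceeds $C/(1-2\kappa)$ for $\beta$ close enough to $1/2$. $\square$

## References

[1] A. Juditsky, F. Kılınç Karzan, A. Nemirovski and B. Polyak. Accuracy guaranties for $\ell_1$ recovery of block-sparse signals. *Ann. Statist.* **40** (2012), 3077–3107. arXiv:1111.2546.

[2] A. Juditsky, F. Kılınç Karzan, A. Nemirovski and B. Polyak. Supplement to [1]. DOI 10.1214/12-AOS1057SUPP.

[3] A. Juditsky and A. Nemirovski. Accuracy guarantees for $\ell_1$-recovery. *IEEE Trans. Inform. Theory* **57** (2011), 7818–7839. Numbering follows arXiv:1008.3651.

[4] A. Juditsky and A. Nemirovski. *Statistical Inference via Convex Optimization*. Princeton University Press, 2020.

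[5] A. Juditsky, F. Kılınç Karzan and A. Nemirovski. On unified view of nullspace-type conditions for recoveries associated with general sparsity structures. arXiv:1207.1119.

[6] S. Foucart and H. Rauhut. *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.

[7] H. B. Petersen and P. Jung. Robust instance-optimal recovery of sparse signals at unknown noise levels. arXiv:2008.08385.

[8] P. Bühlmann and S. van de Geer. *Statistics for High-Dimensional Data*. Springer, 2011.
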